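\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[all,cmtip]{xy}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{remark}[equation]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mm}[1]{\mathrm{#1}}
\newcommand{\Hom}{\mm{Hom}}
\newcommand{\Map}{\mm{Map}}
\newcommand{\Der}{\mm{Der}}
\newcommand{\Sym}{\mm{Sym}}
\newcommand{\Lie}{\mm{Lie}}
\newcommand{\Mod}{\mm{Mod}}
\newcommand{\CAlg}{\mm{CAlg}}
\newcommand{\LieAlgd}{\mm{LieAlgd}}
\newcommand{\FormMod}{\mm{FormMod}}
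\newcommand{\MC}{\mm{MC}}
\newcommand{\ev}{\mm{ev}}
\newcommand{\cone}{\mm{cone}}
\newcommand{\op}{\mm{op}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\colim}{\operatornamewithlimits{colim}}

\title{A short proof of Koszul duality for Lie algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nuiten has shown that, in characteristic zero, dg-Lie algebroids over an eventually coconnective commutative dg-algebra $A$ have the same homotopy theory as formal moduli problems over $A$. We give a short proof of this theorem, starting from the semi-model structure on dg-Lie algebroids and the homology of free Lie algebras. Koszul biduality is obtained from the five lemma, and the passage from small extensions to arbitrary formal moduli problems from a single sifted colimit. The argument also shows that the hypothesis on $A$ is necessary.
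\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A map $x\colon \mm{Spec}(A)\to X$ from an affine derived scheme to a moduli space gives rise to a Lie algebroid over $A$, formed by the vector fields along the fibers of $x$. In characteristic zero, one can recover the formal neighbourhood of $x$ from this Lie algebroid. When $A$ is the ground field, this is the theorem of Pridham \cite{pri} and Lurie \cite{lurX} on dg-Lie algebras. Hennion \cite{hen} extended it to dg-Lie algebras over a bounded noetherian base, and the statement for Lie algebroids is due to Nuiten \cite{nuiK}. Our aim is to give a simpler proof of Nuiten's theorem.

In this theorem, a formal neighbourhood is encoded by its points with values in infinitesimal thickenings of $A$.

\begin{definition}[{\cite{lurX, nuiK}}]\label{def:fmp}
Let $A$ be a connective commutative algebra over a base $k\supseteq\QQ$. Consider pullback squares in the $\infty$-category $\CAlg_k/A$ of the form
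\begin{equation}\label{diag:sqz}\vcenter{\xymatrix{
B'\ar[r]\ar[d] & A\ar[d]^{(\mm{id},0)}\\
B\ar[r]_-{\eta} & A\oplus A[m]
}}\qquad m\geq 1.\end{equation}
The \emph{small extensions} of $A$ form the smallest full subcategory $\CAlg_k^{\mm{sm}}/A$ that contains $A$, and contains $B'$ whenever it contains $B$. A space-valued functor $X$ on $\CAlg_k^{\mm{sm}}/A$ is a \emph{formal moduli problem} if $X(A)$ is contractible and $X$ carries the squares \eqref{diag:sqz} to pullback squares. We write $\FormMod_A$ for the $\infty$-category of these functors.
\end{definition}

Let $\LieAlgd_A$ be the $\infty$-category obtained from dg-Lie algebroids over $A$ by inverting the quasi-isomorphisms. As in \cite{nuiK}, we represent $A$ by a cofibrant algebra, so that its strict derivations compute the derived ones.

\begin{theorem}\label{thm:main}
Let $A$ be a cofibrant connective commutative dg-$k$-algebra. There is an adjunction
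$$\xymatrix{
\MC\colon \LieAlgd_A\ar@<.7ex>[r] & \FormMod_A\ar@<.7ex>[l]\colon T_{A/}
}$$
and it is an equivalence if and only if $A$ is eventually coconnective, that is, $H_i(A)=0$ for $i\gg 0$.
\end{theorem}

The adjunction and the `if' part are the main theorem of \cite{nuiK} (Theorem 6.1 there), with the same functors and hypotheses. The `only if' part comes at no extra cost, using an example of Hennion \cite{henT}. We do not treat the further results of \cite{nuiK} on representations and pro-coherent sheaves.

The overall plan is that of \cite{lurX}, which is also followed in \cite{hen, nuiK} and in the survey \cite{cg}. One studies the Chevalley--Eilenberg functor $C^*$ on `good' Lie algebroids, which are built from finitely many cells of negative degree. There are three things to prove, and we shorten each of them.

\begin{enumerate}
\item \emph{$C^*$ takes colimits to limits.} In \cite{nuiK} this is derived from a theory of cotangent complexes for Lie algebroids, which involves enveloping algebras and a cobar resolution. None of this is needed. Every Lie algebroid is a geometric realization of free Lie algebroids with \emph{zero} anchor, so the argument given for Lie algebras in \cite{lurX, hen} applies.

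\item \emph{A good Lie algebroid $\mf{h}$ can be recovered from $C^*(\mf{h})$.} This is the heart of the matter. The difficulty is that $C^*(\mf{h})$ involves power series, so that it is in general not cofibrant. Nuiten introduces a polynomial version of $C^*(\mf{h})$, which is not homotopy invariant, and computes its cotangent complex. He then compares the two algebras through a pushout square, built from an acyclic cover $\mf{e}\to\mf{h}$. We borrow this cover, but use it directly: the map $C^*(\mf{h})\to C^*(\mf{e})$ is already a cofibrant resolution of the augmentation $C^*(\mf{h})\to A$. The result then follows from the five lemma, with no polynomial model and no comparison.

\item \emph{Lie algebroids are determined by the good ones.} In \cite{nuiK} this is an application of \cite[Theorem 1.3.12]{lurX}, which is proved by constructing smooth hypercoverings by pro-representable functors. We prove it directly, from the observation that the relevant category of elements has finite coproducts and is therefore sifted. Sifted presentations of formal moduli problems are not new: they are used in \cite{gr, hen}, and also in the later sections of \cite{nuiK}.
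\end{enumerate}

Besides general homotopical algebra, two results are taken from the literature. One is the basic homotopy theory of dg-Lie algebroids from \cite{nuiH} (Theorem \ref{thm:model}), on which \cite{nuiK} is also based. The other is the classical computation of the homology of a free Lie algebra. Nothing from \cite{nuiK} is assumed.

There is also a version of the theorem in arbitrary characteristic, over coherent bases, due to Brantner, Magidson and Nuiten \cite{bmn}. It concerns partition Lie algebroids, which are algebras over an $\infty$-categorical monad, and rests on a comonadicity theorem for derived adically complete rings. Our argument does not address that setting.

\subsection*{Outline}
Section \ref{sec:recoll} collects what we need about dg-Lie algebroids. The three steps above are carried out in Sections \ref{sec:ce}, \ref{sec:koszul} and \ref{sec:fmp}, and the last of these ends with the proof of Theorem \ref{thm:main}.

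\subsection*{Conventions}
We fix a connective commutative dg-$\QQ$-algebra $k$ and a cofibrant connective commutative dg-$k$-algebra $A$. Gradings are homological, and connective means zero in negative degrees. The $\infty$-category $\CAlg_k$ is that of unbounded cdgas over $k$, with quasi-isomorphisms inverted. Without a subscript, $\otimes$, $\Hom$, $\Sym$ and the free Lie algebra $\Lie$ are taken over $\QQ$. We write $W^*=\Hom(W,\QQ)$ and $E^\vee=\Hom_A(E,A)$. A graded vector space is of \emph{finite type} if it is finite-dimensional in each degree. Numbered references to \cite{nuiK} are to the arXiv version of December 2017.

\section{Recollections on Lie algebroids}\label{sec:recoll}
We begin with the homotopy theory of dg-Lie algebroids, and then describe the cell complexes that will correspond to small extensions.

\subsection{Free Lie algebroids}
Put $T_A=\Der_k(A,A)$. A \emph{dg-Lie algebroid} over $A$ is a dg-$A$-module $\mf{g}$ with a $k$-linear dg-Lie bracket and an \emph{anchor} $\rho\colon\mf{g}\to T_A$. The anchor is a map of dg-$A$-modules and of dg-Lie algebras, and one requires that
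$$
[x,ay]=(-1)^{|x||a|}a[x,y]+\rho(x)(a)\,y .
$$
Morphisms preserve all of this structure, so $0$ is the initial object and $T_A$ is the terminal one. The free dg-Lie algebroid on a map $W\to T_A$ of complexes over $\QQ$ is the complex $A\otimes\Lie(W)$, with bracket extended by the above rule \cite[Section 2]{nuiH}.

\begin{theorem}[{\cite[Theorems 3.1 and 3.3]{nuiH}}]\label{thm:model}
Dg-Lie algebroids over $A$ form a tractable semi-model category, with the quasi-isomorphisms as weak equivalences and the surjections as fibrations. The forgetful functor to dg-$A$-modules over $T_A$ is right Quillen, and it preserves cofibrant objects and sifted homotopy colimits.
\end{theorem}

In \cite{nuiH} the base is a field. The case of a general $k$ follows from that of $\QQ$ by slicing, because a dg-Lie algebroid relative to $k$ is the same as one relative to $\QQ$ with a map to $\Der_k(A,A)$.

The prefix `semi' means that the lifting and factorization axioms for trivial cofibrations are only imposed on maps with cofibrant domain. As for a model category, the localization $\LieAlgd_A$ can be formed using only the cofibrant objects. It is locally small and has all small colimits, which are given by homotopy colimits (see \cite[Section 2]{nuiH} and \cite[Chapter 7]{cis}).

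For a complex $W$ over $\QQ$, let $F(W)=A\otimes\Lie(W)$ be the free dg-Lie algebroid on the zero map $W\to T_A$, and put $\mf{s}_n=F(\QQ[n])$. The functor $F$ is left Quillen, with right adjoint $\mf{g}\mapsto\ker(\rho)$. We obtain an adjunction of $\infty$-categories
$$\xymatrix{
F\colon \Mod_\QQ\ar@<.7ex>[r] & \LieAlgd_A\ar@<.7ex>[l]\colon \Theta
}$$
in which $\Theta(\mf{g})$ is the homotopy fiber of the anchor. In particular, $\pi_0\Map(\mf{s}_n,\mf{g})=H_n\Theta(\mf{g})$.

\begin{corollary}\label{cor:monadic}
The functor $\Theta$ detects equivalences and preserves sifted colimits. The $\infty$-category $\LieAlgd_A$ is locally presentable, and each of its objects is the geometric realization of a simplicial object with terms of the form $F(W)$.
\end{corollary}
\begin{proof}
The functor $\Mod_A/T_A\to\Mod_\QQ$ taking the fiber detects equivalences and preserves weakly contractible colimits, so the first assertion follows from Theorem \ref{thm:model}. The $\mf{s}_n$ are therefore compact generators, which gives presentability. Finally, $\Theta$ is monadic by the Barr--Beck theorem, and the simplicial object is the bar resolution \cite[Section 4.7.3]{lurHA}.
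\end{proof}

\subsection{Good Lie algebroids}
The zero map $\QQ[n]\to 0$ induces a map $\mf{s}_n\to 0$. By a \emph{cell attachment} we mean a pushout square in $\LieAlgd_A$ of the form
\begin{equation}\label{diag:cell}\vcenter{\xymatrix{
\mf{s}_n\ar[r]^f\ar[d] & \mf{h}\ar[d]\\
0\ar[r] & \mf{h}'
}}\qquad n\leq -2.\end{equation}

\begin{definition}
A Lie algebroid is \emph{good} if it can be obtained from $0$ by finitely many cell attachments. We denote the full subcategory of good Lie algebroids by $\cG\subseteq\LieAlgd_A$.
\end{definition}

Taking $\mf{h}=0$ in \eqref{diag:cell} gives $\mf{h}'\simeq\mf{s}_{n+1}$. Hence $\mf{s}_n$ is good for all $n\leq -1$.

\begin{lemma}\label{lem:cells}
Every good Lie algebroid is equivalent to a cofibrant dg-Lie algebroid which, without its differential, is free on finitely many generators of negative degree. The underlying graded $A$-module of this model is $A\otimes W$, with $W$ of finite type and concentrated in negative degrees.
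\end{lemma}
\begin{proof}
The second assertion follows from the first: if $V$ is the span of the generators, take $W=\Lie(V)$.

Given a cycle $x\in\mf{h}_n$ and $\xi\in (T_A)_{n+1}$ with $\partial\xi=\rho(x)$, let $\mf{h}\langle x,\xi\rangle$ be the result of freely adjoining an element $v$ with $\partial v=x$ and $\rho(v)=\xi$. The map $\mf{h}\to\mf{h}\langle x,\xi\rangle$ is a cofibration. If $\mf{h}$ is graded-free on $V$, then $\mf{h}\langle x,\xi\rangle$ is graded-free on $V\oplus\QQ v$. Indeed, a differential on a free graded Lie algebroid can be prescribed on the generators, provided that $\rho\partial=\partial\rho$ and $\partial^2=0$ hold there. By induction, it therefore suffices to show that for cofibrant $\mf{h}$, the pushout \eqref{diag:cell} is equivalent to some $\mf{h}\langle x,\xi\rangle$ with $x$ of degree $n$.

Choose a trivial cofibration $j\colon\mf{h}\to\mf{g}$ with $\mf{g}$ fibrant. Then $f$ is represented by a cycle $y\in\mf{g}_n$ with $\rho(y)=0$, and the pushout is modeled by $\mf{g}\langle y,0\rangle$. Since $j$ is a quasi-isomorphism, we have $y+\partial z=j(x)$ for some cycle $x\in\mf{h}_n$ and some $z\in\mf{g}_{n+1}$. Translating the new generator by $z$ gives the isomorphism in
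$$
\mf{h}\langle x,\rho(z)\rangle\longrightarrow\mf{g}\langle j(x),\rho(z)\rangle\cong\mf{g}\langle y,0\rangle .
$$
The first map is a pushout of $j$ with cofibrant domain, and hence a quasi-isomorphism.
\end{proof}

\section{Cohomology of Lie algebroids}\label{sec:ce}
In this section we construct the adjunction on which the proof is based.

\begin{proposition}\label{prop:adj}
The Chevalley--Eilenberg complex defines the left adjoint in an adjunction
$$\xymatrix{
C^*\colon \LieAlgd_A\ar@<.7ex>[r] & (\CAlg_k/A)^\op\ar@<.7ex>[l]\colon \mf{D}.
}$$
It sends $\mf{s}_n\to 0$ to the map $(\mm{id},0)\colon A\to A\oplus A[-n-1]$.
\end{proposition}

Recall from \cite{rin} that the Chevalley--Eilenberg complex of $\mf{g}$ is the algebra of forms
$$
C^*(\mf{g})=\Hom_A\big(\Sym_A\mf{g}[1],A\big)=\prod_{p\geq 0}\big(\Sym^p_A\mf{g}[1]\big)^\vee
$$
with the shuffle product. Its differential is the sum of the internal differential and of
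$$
(d\alpha)(x_0,\dots,x_p)=\sum_i\pm\rho(x_i)\,\alpha(\dots\widehat{x}_i\dots)+\sum_{i<j}\pm\alpha([x_i,x_j],\dots\widehat{x}_i\dots\widehat{x}_j\dots).
$$
This is a cdga over $k$, and the projection to $0$-forms is a map of cdgas $\epsilon\colon C^*(\mf{g})\to A$.

For $x\in\mf{g}$, let $\ev_x\colon C^*(\mf{g})\to A$ evaluate the $1$-form component at $x$. It is a $k$-linear derivation along $\epsilon$, of degree $|x|+1$. We normalize the overall sign of $d$ by $\ev_x(da)=(-1)^{|x|}\rho(x)(a)$ for $a\in A$. In the complex $\Der_k(C^*(\mf{g}),A)$ we then have
\begin{equation}\label{eq:cartan}
\partial(\ev_x)=\rho(x)\circ\epsilon-\ev_{\partial x}.
\end{equation}

\begin{lemma}\label{lem:sifted}
The functor $C^*$ preserves quasi-isomorphisms between cofibrant dg-Lie algebroids. The induced functor $\LieAlgd_A\to(\CAlg_k/A)^\op$ preserves sifted colimits.
\end{lemma}
\begin{proof}
Both assertions can be checked on underlying complexes, since sifted $\infty$-categories are weakly contractible. Filtering by the number of arguments, we write $C^*(\mf{g})$ naturally as the limit of a tower of surjections. The layers are the complexes $(\Sym^p_A\mf{g}[1])^\vee$ with their internal differential. It suffices to show that each layer is homotopy invariant and takes sifted colimits to limits.

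If $\mf{g}$ is cofibrant, then so is its underlying dg-$A$-module, and the symmetric power and the dual agree with their derived functors. This gives homotopy invariance. The forgetful functor $\LieAlgd_A\to\Mod_A$ and the functor $\Sym_A^p$ preserve sifted colimits, and the dual takes colimits to limits.
\end{proof}

\begin{lemma}\label{lem:free}
For every complex $W$ over $\QQ$, restriction of forms to $\QQ\oplus W[1]$ is a natural quasi-isomorphism of cdgas over $A$
$$
C^*(F(W))\longrightarrow A\oplus\Hom(W[1],A)
$$
whose target is the trivial square zero extension.
\end{lemma}
\begin{proof}
The anchor of $F(W)$ vanishes, so $C^*(F(W))=\Hom(C_*(\Lie(W)),A)$, where $C_*$ is the Chevalley--Eilenberg coalgebra of a dg-Lie algebra over $\QQ$. It is classical that the inclusion of dg-coalgebras $\QQ\oplus W[1]\to C_*(\Lie(W))$ is a quasi-isomorphism; see for instance \cite[Proposition 2.2.7]{lurX}. Now apply the exact functor $\Hom(-,A)$.
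\end{proof}

\begin{proof}[Proof (of Proposition \ref{prop:adj})]
The last assertion is a special case of Lemma \ref{lem:free}. By the adjoint functor theorem, it remains to show that $C^*$ preserves colimits. In view of Lemma \ref{lem:sifted}, we only have to treat finite coproducts. We have $C^*(0)=A$, so consider the map
$$
C^*(\mf{g}\amalg\mf{g}')\longrightarrow C^*(\mf{g})\times_A C^*(\mf{g}').
$$
Both sides take geometric realizations in either variable to limits. By Corollary \ref{cor:monadic}, we may thus assume that $\mf{g}=F(W)$ and $\mf{g}'=F(W')$. Then $\mf{g}\amalg\mf{g}'=F(W\oplus W')$, and the map is an equivalence by Lemma \ref{lem:free}.
\end{proof}

\section{Koszul biduality}\label{sec:koszul}
We now study the unit of the adjunction $(C^*,\mf{D})$. The goal is the following criterion (cf.\ \cite[Proposition 5.1]{nuiK}).

\begin{proposition}\label{prop:bidual}
Let $\mf{h}$ be a cofibrant dg-Lie algebroid whose underlying graded $A$-module is $A\otimes W$, with $W$ of finite type and concentrated in negative degrees. Then the unit $\mf{h}\to\mf{D}C^*(\mf{h})$ is an equivalence if and only if the canonical map of dg-$A$-modules $\mf{h}\to\mf{h}^{\vee\vee}$ is a quasi-isomorphism.
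\end{proposition}

We will make repeated use of an elementary fact. Let $M$ be a graded vector space of finite type in degrees $\leq 0$, and let $E$ be one in degrees $\geq 0$. Then
\begin{equation}\label{eq:finite}
\Hom(M,E)\cong E\otimes M^*,
\end{equation}
because only finitely many degrees of $M$ contribute to each degree of the left-hand side.

\begin{corollary}\label{cor:ff}
The restriction of $C^*$ to $\cG$ is fully faithful when $A$ is eventually coconnective.
\end{corollary}
\begin{proof}
By Lemma \ref{lem:cells}, it suffices to show that $\mf{h}\to\mf{h}^{\vee\vee}$ is a quasi-isomorphism for $\mf{h}$ as in Proposition \ref{prop:bidual}. We do so by truncating $A$, as in \cite{nuiK}. The map in question is the case $E=A$ of the natural map
$$
\mf{h}\otimes_A E\longrightarrow\Hom_A(\mf{h}^\vee,E).
$$
The dg-$A$-module $\mf{h}$ is cofibrant by Theorem \ref{thm:model}. So is $\mf{h}^\vee$, which by \eqref{eq:finite} is graded-free on the positively graded space $W^*$. Hence both sides preserve quasi-isomorphisms in $E$, and we may replace $E=A$ by $E=\tau_{\leq r}A$ for large $r$. Without differentials, the map then becomes $W\otimes E\to\Hom(W^*,E)$. This is bijective, since $W$ is of finite type and $E$ is nonzero in only finitely many degrees.
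\end{proof}

\subsection{The unit in terms of derivations}
For a cdga $R$ over $A$, choose a cofibrant replacement $\tilde{R}\to R$ over $k$ and put $\mathbb{R}\Der_k(R,A)=\Der_k(\tilde{R},A)$. Recall that
\begin{equation}\label{eq:aq}
\pi_0\Map_{\CAlg_k/A}\big(R,A\oplus A[-m]\big)\cong H_m\,\mathbb{R}\Der_k(R,A)
\end{equation}
for all integers $m$. A strict map to $A\oplus A[-m]$ corresponds to the class of its second component.

Write $\cone(\mf{g})=T_A\oplus\mf{g}[1]$ for the mapping cone of the anchor, with differential $\partial(\xi,x)=(\partial\xi+\rho(x),-\partial x)$. By \eqref{eq:cartan}, the formula $(\xi,x)\mapsto\xi\circ\epsilon+\ev_x$ defines a natural chain map, the first one in the composite
$$
\delta_\mf{g}\colon\cone(\mf{g})\longrightarrow\Der_k(C^*(\mf{g}),A)\longrightarrow\mathbb{R}\Der_k(C^*(\mf{g}),A).
$$
For cofibrant $\mf{g}$, Lemma \ref{lem:sifted} shows that the map induced by $\delta_\mf{g}$ on homology is invariant under quasi-isomorphisms in $\mf{g}$.

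\begin{lemma}\label{lem:unit}
For a cofibrant dg-Lie algebroid $\mf{g}$, the unit $\mf{g}\to\mf{D}C^*(\mf{g})$ is an equivalence if and only if $\delta_\mf{g}$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
We may assume that $\mf{g}$ is also fibrant, so that $\rho$ is surjective. Since $\Theta$ detects equivalences, the unit is an equivalence precisely when
$$
C^*\colon\pi_0\Map(\mf{s}_n,\mf{g})\longrightarrow\pi_0\Map_{\CAlg_k/A}\big(C^*(\mf{g}),C^*(\mf{s}_n)\big)
$$
is bijective for all integers $n$. The source is $H_n(\ker\rho)\cong H_{n+1}\cone(\mf{g})$. By Lemma \ref{lem:free} and \eqref{eq:aq}, the target is $H_{n+1}\mathbb{R}\Der_k(C^*(\mf{g}),A)$.

A cycle $y\in\ker\rho$ of degree $n$ defines a strict map $\mf{s}_n\to\mf{g}$. The resulting composite $C^*(\mf{g})\to C^*(\mf{s}_n)\to A\oplus A[-n-1]$ is $(\epsilon,\pm\ev_y)$, with a sign that depends only on $n$. The displayed map is therefore $\pm H_{n+1}(\delta_\mf{g})$.
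\end{proof}

\subsection{An acyclic cover}
Let $\mf{h}=A\otimes W$ be as in Proposition \ref{prop:bidual}. The following cover of $\mf{h}$ is adapted from \cite[Section 5]{nuiK}.

\begin{construction}\label{cons:cover}
Let $W\oplus\partial W$ be the contractible complex freely generated by the graded vector space $W$. The inclusion $W\to\mf{h}$ extends to a chain map $W\oplus\partial W\to\mf{h}$. Let
$$
\mf{e}=A\otimes\Lie(W\oplus\partial W)
$$
be the free dg-Lie algebroid on its composite with the anchor, and let $p\colon\mf{e}\to\mf{h}$ be the induced map. Then $\mf{e}$ is cofibrant. It is contractible as a dg-$A$-module, because $\Lie(W\oplus\partial W)$ is a contractible complex in characteristic zero.

Write $\Lie(W\oplus\partial W)=W\oplus N$, where $N$ is spanned by $\partial W$ and the brackets. Then $N$ is of finite type and \emph{concentrated in degrees $\leq -2$}. The map $p$ is the identity on $A\otimes W$. Its kernel $\mf{n}$ therefore fits into an exact sequence of dg-$A$-modules
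\begin{equation}\label{eq:ses}
0\longrightarrow\mf{n}\longrightarrow\mf{e}\longrightarrow\mf{h}\longrightarrow 0
\end{equation}
which splits as a sequence of graded modules, with $\mf{n}\cong A\otimes N$. The anchor vanishes on $\mf{n}$.
\end{construction}

The power series variables in $C^*(\mf{h})$ are those of degree $0$, which are dual to $W_{-1}$. Passing from $\mf{h}$ to $\mf{e}$ creates no new ones, and this is the reason for the next lemma.

\begin{lemma}\label{lem:cofib}
Put $R=C^*(\mf{h})$ and $S=C^*(\mf{e})$. Then $p^*\colon R\to S$ is a cofibration of cdgas. There is an isomorphism of complexes $\Der_R(S,A)\cong\mf{n}[1]^{\vee\vee}$ under which $x\mapsto\ev_x$ becomes the canonical map $\mf{n}[1]\to\mf{n}[1]^{\vee\vee}$.
\end{lemma}
\begin{proof}
As a graded algebra, $R=\Hom(\Sym(W[1]),A)$. It is connective, since $W[1]$ lies in degrees $\leq 0$. The space $N[1]$ is of finite type and lies in degrees $\leq -1$, so $\Sym(N[1])$ is of finite type as well. The splitting of \eqref{eq:ses} and the isomorphism \eqref{eq:finite} now give isomorphisms of graded $R$-algebras
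$$
S\cong\Hom\big(\Sym(N[1]),R\big)\cong R\otimes\Sym\big(N[1]^*\big).
$$
Thus $S$ is a polynomial algebra over $R$ on generators of positive degree. As $R$ is connective, the differential of a generator only involves generators of lower degree. Adjoining the generators in order of degree exhibits $R\to S$ as a cofibration.

Let $r\colon S\to\mf{n}[1]^\vee$ restrict the $1$-form component to $\mf{n}$. This is a derivation along $\epsilon$ that vanishes on $R$. It is a chain map by \eqref{eq:cartan}, because the anchor vanishes on $\mf{n}$. It sends the polynomial generators of $S$ to an $A$-basis of $\mf{n}[1]^\vee\cong A\otimes N[1]^*$. Precomposition with $r$ is therefore an isomorphism $\mf{n}[1]^{\vee\vee}\to\Der_R(S,A)$, and it takes the image of $x\in\mf{n}$ to $\ev_x$.
\end{proof}

\begin{proof}[Proof (of Proposition \ref{prop:bidual})]
Choose a cofibrant replacement $\tilde{R}\to R$, and factor $\tilde{R}\to S$ as a cofibration $\tilde{R}\to\tilde{S}$ followed by a trivial fibration. We obtain a map of short exact sequences
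$$\xymatrix@C=1.6pc{
0\ar[r] & \mf{n}[1]\ar[r]\ar[d]_{\gamma} & \cone(\mf{e})\ar[r]\ar[d]_{\delta_\mf{e}} & \cone(\mf{h})\ar[r]\ar[d]_{\delta_\mf{h}} & 0\\
0\ar[r] & \Der_{\tilde{R}}(\tilde{S},A)\ar[r] & \Der_k(\tilde{S},A)\ar[r] & \Der_k(\tilde{R},A)\ar[r] & 0.
}$$
The map $\delta_0\colon\Der_k(A,A)\to\mathbb{R}\Der_k(A,A)$ is a quasi-isomorphism because $A$ is cofibrant. Since $0\to\mf{e}$ is a quasi-isomorphism of cofibrant objects, $\delta_\mf{e}$ is a quasi-isomorphism too. By the five lemma, $\delta_\mf{h}$ is a quasi-isomorphism if and only if $\gamma$ is.

By Lemma \ref{lem:cofib}, the map $\gamma$ factors as
$$
\mf{n}[1]\longrightarrow\mf{n}[1]^{\vee\vee}\cong\Der_R(S,A)\longrightarrow\Der_{\tilde{R}}(\tilde{S},A)=\Der_R(R\otimes_{\tilde{R}}\tilde{S},A).
$$
The second arrow is a quasi-isomorphism. Indeed, $R\otimes_{\tilde{R}}\tilde{S}\to S$ is a quasi-isomorphism by left properness, and both sides are cofibrant $R$-algebras. Together with Lemma \ref{lem:unit}, this shows that the unit at $\mf{h}$ is an equivalence if and only if $\mf{n}\to\mf{n}^{\vee\vee}$ is a quasi-isomorphism.

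Finally, the graded-split sequence \eqref{eq:ses} stays exact after taking biduals, and both $\mf{e}$ and $\mf{e}^{\vee\vee}$ are contractible. Hence $\mf{n}\to\mf{n}^{\vee\vee}$ is a quasi-isomorphism if and only if $\mf{h}\to\mf{h}^{\vee\vee}$ is one.
\end{proof}

\section{Formal moduli problems}\label{sec:fmp}
It remains to pass from good Lie algebroids to arbitrary ones. Let $\cE$ be the $\infty$-category of space-valued presheaves $X$ on $\cG$ such that $X(0)$ is contractible and $X$ takes the cell attachments \eqref{diag:cell} to pullback squares.

\begin{proposition}\label{prop:gen}
The functor $Y\colon\LieAlgd_A\to\cE$ given by $Y(\mf{g})=\Map(-,\mf{g})$ is an equivalence.
\end{proposition}

This is an instance of \cite[Theorem 1.3.12]{lurX}. We give an independent proof.

\subsection{Sifted presentations}
For a presheaf $X$ on $\cG$, let $\cG/X$ be its $\infty$-category of elements. Its objects are the pairs of $\mf{h}\in\cG$ and a point of $X(\mf{h})$.

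\begin{lemma}\label{lem:elements}
If $X\in\cE$, then $\cG/X$ is sifted.
\end{lemma}
\begin{proof}
Let $\mf{g}$ and $\mf{h}$ be good. We claim that $\mf{g}\amalg\mf{h}$ is good and that $X(\mf{g}\amalg\mf{h})\to X(\mf{g})\times X(\mf{h})$ is an equivalence. This is clear for $\mf{h}=0$. If $\mf{h}'$ is obtained from $\mf{h}$ as in \eqref{diag:cell}, then $\mf{g}\amalg\mf{h}'$ is obtained from $\mf{g}\amalg\mf{h}$ by attaching the same cell. The map for $\mf{h}'$ is then obtained from the map for $\mf{h}$ by taking fibers over the base point of $X(\mf{s}_n)$, so the claim follows by induction.

Together with $X(0)\simeq\ast$, the claim shows that $\cG/X$ has finite coproducts. Any such $\infty$-category is sifted: it is nonempty, and its diagonal is a right adjoint, hence cofinal.
\end{proof}

Next, consider presheaves $X$ on $\cG$ subject only to the condition $X(0)\simeq\ast$. These are closed under sifted colimits. For $n\geq 1$, the space $X(\mf{s}_{-n})$ is pointed by the map $\mf{s}_{-n}\to 0$. The cell attachment $\mf{s}_{-n}\simeq 0\amalg_{\mf{s}_{-n-1}}0$, induced by $\QQ[-n]\simeq\Sigma\QQ[-n-1]$, provides a map $X(\mf{s}_{-n})\to\Omega X(\mf{s}_{-n-1})$. These data form a prespectrum, and we denote the associated spectrum by
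$$
t(X)=\colim_n\ \Sigma^{-n}\Sigma^\infty X(\mf{s}_{-n}).
$$

\begin{lemma}\label{lem:t}
The functor $t$ has the following properties:
\begin{enumerate}
\item it preserves sifted colimits of presheaves;
\item it detects equivalences between objects of $\cE$;
\item $tY(\mf{g})$ is naturally equivalent to the spectrum underlying $\Theta(\mf{g})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Sifted colimits of pointed spaces are computed in spaces, and the other operations in the formula for $t$ preserve all colimits. This proves (1).

For $X\in\cE$, the prespectrum is an $\Omega$-spectrum, so $X(\mf{s}_{-n})\simeq\Omega^\infty\Sigma^n t(X)$. A map in $\cE$ that is inverted by $t$ is thus an equivalence on each $\mf{s}_{-n}$. By induction on cells, it is an equivalence on all of $\cG$. This proves (2).

For (3), note that the spaces $\Map(\mf{s}_{-n},\mf{g})\simeq\Map(\QQ[-n],\Theta(\mf{g}))$ form the $\Omega$-spectrum underlying $\Theta(\mf{g})$.
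\end{proof}

\begin{proof}[Proof (of Proposition \ref{prop:gen})]
The functor $Y$ has a left adjoint, which sends $X$ to the colimit of $\cG/X\to\LieAlgd_A$. Since every presheaf is the colimit of the representables over it, the unit at $X\in\cE$ is the canonical map
$$
X\simeq\colim_{\mf{h}\in\cG/X}Y(\mf{h})\longrightarrow Y\Big(\colim_{\mf{h}\in\cG/X}\mf{h}\Big),
$$
where the first colimit is formed in presheaves. The indexing category is sifted by Lemma \ref{lem:elements}. Both $t$ and $tY\simeq\Theta$ preserve sifted colimits, by Lemma \ref{lem:t} and Corollary \ref{cor:monadic}. Hence $t$ takes the unit to an equivalence. Its source and target lie in $\cE$, so the unit is itself an equivalence.

The right adjoint $Y$ detects equivalences because $\Theta$ does. By the triangle identity, the counit is then an equivalence as well.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
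By Proposition \ref{prop:adj}, the functor $C^*$ sends $0$ to $A$, and it sends a cell attachment \eqref{diag:cell} to a pullback square \eqref{diag:sqz} with $m=-n-1$. It therefore restricts to a functor
\begin{equation}\label{eq:restricted}
C^*\colon\cG\longrightarrow(\CAlg_k^{\mm{sm}}/A)^\op,
\end{equation}
and precomposition with this functor takes formal moduli problems to objects of $\cE$. Using Proposition \ref{prop:gen}, we define $T_{A/}$ as the composite $\FormMod_A\to\cE\simeq\LieAlgd_A$. In other words,
\begin{equation}\label{eq:T}
\Map(\mf{h},T_{A/X})\simeq X(C^*(\mf{h}))\qquad\text{for }\mf{h}\in\cG.
\end{equation}
The $\infty$-categories $\FormMod_A$ and $\cE$ are locally presentable, and their limits and filtered colimits are computed pointwise. Thus $T_{A/}$ preserves these, and it has a left adjoint $\MC$.

Suppose that $A$ is eventually coconnective. Then \eqref{eq:restricted} is fully faithful by Corollary \ref{cor:ff}. Consider a square \eqref{diag:sqz} in which $B\simeq C^*(\mf{h})$ with $\mf{h}$ good. The map $\eta$ is then the image of a map $\mf{s}_{-m-1}\to\mf{h}$, so the whole square is the image of a cell attachment. It follows by induction that \eqref{eq:restricted} is essentially surjective. Hence it is an equivalence, under which the cell attachments correspond exactly to the squares \eqref{diag:sqz}. Precomposition with it is therefore an equivalence $\FormMod_A\simeq\cE$, and $T_{A/}$ is an equivalence.

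Conversely, suppose that the adjunction is an equivalence. By \eqref{eq:T} and the Yoneda lemma, $\MC$ sends a good Lie algebroid $\mf{h}$ to the functor corepresented by $C^*(\mf{h})$. Hence \eqref{eq:restricted} is fully faithful. This means that $Y$ inverts the unit $\mf{h}\to\mf{D}C^*(\mf{h})$ for all good $\mf{h}$, so these units are equivalences.

Following \cite{henT}, we take $\mf{h}=\mf{s}_{-1}\amalg\mf{s}_{-1}=A\otimes W$, where $W$ is the free Lie algebra on two generators $u,v$ of degree $-1$. By Proposition \ref{prop:bidual}, the map $\mf{h}\to\mf{h}^{\vee\vee}=\Hom(W^*,A)$ is a quasi-isomorphism. On $H_0$, it is the inclusion
$$
\bigoplus_{j\geq 1}H_j(A)\otimes W_{-j}\longrightarrow\prod_{j\geq 1}H_j(A)\otimes W_{-j}.
$$
Each $W_{-j}$ contains the nonzero element $\mm{ad}_u^{j-1}(v)$. It follows that $H_j(A)=0$ for all but finitely many $j$. \qed

\begin{remark}
Let $A$ be eventually coconnective. A small extension $B\simeq C^*(\mf{h})$ then has $\mf{D}(B)\simeq\mf{h}$, so \eqref{eq:T} gives the usual formula for the formal moduli problem of a Lie algebroid $\mf{g}$:
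$$
\MC(\mf{g})(B)\simeq\Map_{\LieAlgd_A}\big(\mf{D}(B),\mf{g}\big).
$$
\end{remark}

\end{document}
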